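\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\W}{{\cal W}}
\newcommand{\hs}{\hat s}

\title{A unitarity sum rule for the ratio of shear viscosity to entropy
density in higher derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when unitarity enforces the bound $\eta/s\geq 1/4\pi$ for conformal
field theories that are dual to perturbative corrections of Einstein gravity.
Eliminating the ghosts of the bulk theory is not enough. Unitarity of bulk
scattering is enough, at leading order in the corrections, for
three-dimensional superconformal theories and for four-dimensional
${\cal N}\geq 2$ theories with $a\geq c$. To show this, we derive a closed
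formula for the shift in $\eta/s$ due to any polynomial in the Weyl tensor and
then rewrite the eight-derivative shift as an integral of total cross sections
with positive weights. This sum rule needs no supersymmetry in AdS$_4$ and
holds with sixteen supercharges in AdS$_5$, AdS$_6$ and AdS$_7$. We also show
that a light scalar which is sourced by the square of the Weyl tensor raises
$\eta/s$ whenever $\Delta\geq d-3$. Finally, we exhibit a quartic invariant
which proves that forward graviton scattering alone cannot fix the sign of the
correction for a general theory in AdS$_5$.
\end{abstract}

\section{Introduction}
\label{intro}

Through the gauge--gravity duality \cite{Maldacena}, the transport
coefficients of a strongly coupled plasma can be computed from a black brane
in anti-de Sitter (AdS) space. When the bulk theory is Einstein's, the shear
viscosity $\eta$ and the entropy density $s$ obey $\eta/s=1/4\pi$
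\cite{PSS,KSS}. Kovtun, Son and Starinets (KSS) conjectured that this value is
a lower bound. Curvature-squared terms violate the conjecture
\cite{KP,BLMSY}: for a four-dimensional conformal field theory (CFT) with
central charges $a$ and $c$, they shift $4\pi\eta/s$ by $(a-c)/c$ \cite{BMS}.

Brustein and Medved \cite{BM} (see also \cite{BM2}) proposed that unitarity
restores the bound. They imposed boundary conditions that remove the massive
ghosts of four-derivative gravity and concluded that $\eta/s$ then keeps its
Einstein value at leading order. For theories with more derivatives, they
argued that unitary degrees of freedom can only raise the ratio, and they left
the verification as an open problem.

What is known about this problem falls into two parts. First, causality and
unitarity limit the size of the four- and six-derivative couplings in terms of
the mass of the lightest higher-spin state \cite{CEMZ,CHLPS}, but they allow
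either sign. Second, the eight-derivative correction has come out positive in
the string and M-theory examples. These include ${\cal N}=4$ Yang--Mills
theory \cite{BLS,Buchel08}, other type IIB compactifications \cite{BMPS},
M2-branes \cite{GG} and, very recently, two mass deformations of the
${\cal N}=4$ theory \cite{Buchel26}. In each case the couplings are taken from
a known ultraviolet completion. Pal \cite{Pal} treated a different quartic
invariant, whose coefficient was assumed to be positive. Meanwhile, positivity
bounds on quartic couplings are available \cite{GK,BCR}. To our knowledge they
have not been connected to $\eta/s$, and we will see that those of \cite{BCR}
are too weak for this purpose in five bulk dimensions, even with
supersymmetry.

Here we derive the sign of the correction without specifying the ultraviolet
completion. The assumptions are a classical bulk effective theory
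(Section~\ref{models}) and the usual forward dispersion relation
(Section~\ref{forward}). For a superconformal theory in $d$ dimensions, we
find at leading order
\begin{align}
d=3,\ {\cal N}\geq 1:\qquad
4\pi\frac{\eta}{s}&\;=\;1+108\,I+\delta_\chi\;,\label{main3}\\
d=4,\ {\cal N}\geq 2:\qquad
4\pi\frac{\eta}{s}&\;=\;1+\frac{a-c}{c}+152\,I_\perp+328\,I_\parallel
+\delta_\chi\;.\label{main4}
\end{align}
Each $I$ is a non-negative integral,
\be
I\;=\;\frac{1}{4\pi^2GL^6}\int_{M^2}^\infty\frac{d\hs}{\hs^4}\,\sigma(\hs)\;,
\label{Idef}
\ee
where $G$ is the bulk Newton constant, $L$ is the AdS radius and $\sigma$ is a
total cross section for producing the states of mass at least $M$ that have
been integrated out. In Eq.~(\ref{main3}) the colliding particles are
gravitons of equal linear polarization. In Eq.~(\ref{main4}) they are
graviphotons of perpendicular or parallel polarization. The term $\delta_\chi$
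comes from light scalars. It can dominate over the $I$'s, and we prove that it
too is non-negative. Hence the first class of theories obeys the KSS bound,
while the second can violate it only if $c>a$.

This establishes the second proposal of \cite{BM}, in a quantitative form, for
these theories. Their conclusion about four-derivative gravity does not
survive. The term $(a-c)/c$ is still present after the ghosts are removed.

The paper is organized as follows. Section~\ref{action} defines the theories
and expands their Lagrangian in the shear mode. In Section~\ref{calc} we
eliminate the ghosts and obtain a general formula for $\eta/s$.
Section~\ref{sumrule} contains the sum rules and the treatment of scalars. In
Section~\ref{limits} we show why the argument does not extend to an arbitrary
four-dimensional CFT, and Section~\ref{conc} gives a short discussion. An
appendix compares our formulas with previous calculations.

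\section{Effective action}
\label{action}

\subsection{The models}
\label{models}

Let the bulk have dimension $D=d+1\geq 4$, and let $n=d-1$ be the number of
spatial directions along the brane. We set $L=1$ unless it is displayed. The
action is $(16\pi G)^{-1}\int\sqrt{-g}\,{\cal L}$, with
\be
{\cal L}={\cal R}+d(d-1)+\lambda_2C^2+\W_3(C)+\W_4(C)
+\sum_\chi\Big[-\tfrac12(\nabla\chi)^2-\tfrac12m_\chi^2\chi^2
+g_\chi\,\chi\,C^2\Big]\,.
\label{lag}
\ee
Here $C$ is the Weyl tensor, $C^2=C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$,
and $\W_\ell$ is an arbitrary parity-even invariant polynomial of degree
$\ell$. The gravitational terms are the standard ones that remain, through
eight derivatives, after field redefinitions. The scalars have masses
$m_\chi^2=\Delta(\Delta-d)$ of order unity and no boundary sources.

We assume that the bulk is classical and that the corrections are controlled
by a scale $M\gg 1/L$. So $\lambda_2$ and $g_\chi$ are at most of order
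$(ML)^{-2}$, and the coefficients in $\W_\ell$ are at most of order
$(ML)^{2-2\ell}$. There may be other light fields of spin at most two,
provided that they are not sourced by the neutral brane and do not mix with
its shear mode. A Kaluza--Klein tower is thus allowed if it can be
consistently truncated. We work to first order in $\lambda_2$, $\W_3$, $\W_4$
and $g_\chi^2$, and write correspondingly
\be
4\pi\frac{\eta}{s}\;=\;1+\delta_2+\delta_3+\delta_4+\delta_\chi\;.
\label{split}
\ee

The thermal state is taken to be the brane that reduces, at zero couplings, to
\be
ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2\sum_{i=1}^ndx_i^2\;,\qquad
F=r^2(1-w)\;,\qquad w=r^{-d}\;.
\label{brane}
\ee
At the horizon $r=1$, one has $F'=d$ and $F''=-d(d-3)$.

We will regard a Weyl tensor as a matrix $\widehat C$ acting on bivectors,
with entries $C^{\mu\nu}{}_{\rho\sigma}$ for $\mu<\nu$ and $\rho<\sigma$. When
this matrix is diagonal, we denote its entries by
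$K_{\mu\nu}=C^{\mu\nu}{}_{\mu\nu}$ (no sum). The Weyl tensor $\overline C$ of
the brane is $w$ times the $x=0$ member of the diagonal family
\be
K_{tr}=A\;,\qquad K_{ti}=B+x\,e_i\;,\qquad K_{ri}=B-x\,e_i\;,\qquad
K_{ij}=1\quad(i\neq j)\;,
\label{family}
\ee
where
\be
A=\tfrac12n(n-1)\;,\qquad B=-\tfrac12(n-1)\;,\qquad
e_i=\left(\tfrac12,-\tfrac12,0,\ldots,0\right)\;.
\ee
In particular, $\overline C^2=Nw^2$ with $N=n^2(n^2-1)$. Evaluating an
invariant $\W$ on this family defines two numbers $p$ and $q$,
\be
\W\;=\;p+q\,x^2+{\cal O}(x^3)\;.
\label{pq}
\ee
There is no linear term, because exchanging the first two brane directions
reverses the sign of $x$. It will turn out that $\eta/s$ depends on $\W$ only
through $p$ and $q$.

\subsection{The shear mode}

All of the corrections in Eq.~(\ref{lag}) can be treated together by
considering a term $\Phi(r)\W(C)$ of degree $\ell\geq2$. Either $\Phi=1$, or
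else $\W=C^2$ and $\Phi=g_\chi\chi$, which is of order $g_\chi^2$. The
perturbed metric is
\be
ds^2=g_{ab}\,dx^adx^b+\sum_i\exp(2\rho_i)\,dx_i^2\;,\qquad
\rho_i=\rho+e_i\,\phi(t,r)\;,\qquad\rho=\ln r\;,
\ee
with $a,b\in\{t,r\}$. A rotation by $\pi/4$ turns $\phi$ into the usual
$h^x{}_y$. Rotational symmetry prevents it from mixing with the
scalars.\footnote{This metric is invariant under $x_1\to-x_1$, so a parity-odd
invariant vanishes on it. Such terms do not affect $\eta$ at first order.}
From now on, $\nabla$ and $\Box$ refer to $g_{ab}$.

In an orthonormal frame, the components of the curvature that involve $\phi$
are
\be
{\cal R}_{aibi}=-\nabla_a\nabla_b\rho_i-\nabla_a\rho_i\nabla_b\rho_i\;,\qquad
{\cal R}_{ijij}=-\nabla\rho_i\cdot\nabla\rho_j\;.
\ee
Their parts of first and second order in $\phi$ are
\begin{align}
{\cal R}^{(1)}_{aibi}&=e_iX_{ab}\;,&
{\cal R}^{(1)}_{ijij}&=(e_i+e_j)Y\;,\\
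{\cal R}^{(2)}_{aibi}&=-e_i^2\,\nabla_a\phi\nabla_b\phi\;,&
{\cal R}^{(2)}_{ijij}&=-e_ie_j(\nabla\phi)^2\;,\label{second}
\end{align}
where
\be
X_{ab}=-\nabla_a\nabla_b\phi-2\nabla_{(a}\rho\nabla_{b)}\phi\;,\qquad
Y=-\nabla\rho\cdot\nabla\phi\;.
\ee
The volume element does not depend on $\phi$. So the two-derivative part of
${\cal L}$ contributes just $-\frac12(\nabla\phi)^2$, and this is true on the
corrected background as well. The zeroth-order field equation is
\be
{\cal E}\;\equiv\;\Box\phi+n\,\nabla\rho\cdot\nabla\phi\;=\;0\;,
\ee
and we note the identity $X^a{}_a=-{\cal E}-(n-2)Y$.

The quadratic part of $\W$ has two pieces. The first is the gradient of $\W$
at $\overline C$, contracted with ${\cal R}^{(2)}$. The gradient is a Weyl
tensor that is invariant under $O(1,1)\times O(n)$, and so it is proportional
to $\overline C$. By homogeneity it equals $\ell p\,w^{\ell-2}\overline C/N$.
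From Eq.~(\ref{second}),
\be
\overline C^{\mu\nu\rho\sigma}{\cal R}^{(2)}_{\mu\nu\rho\sigma}
=4w\left(-\tfrac12B+\tfrac14\right)(\nabla\phi)^2=n\,w\,(\nabla\phi)^2\;.
\ee

The second piece is a quadratic form in $X_{ab}$ and $Y$ that is invariant
under boosts of the $t$--$r$ plane. The traceless part $\widehat X_{ab}$ has
boost weights $\pm2$, whereas $X^a{}_a$ and $Y$ have weight zero. Hence
$\widehat X_{ab}$ can appear only as $\widehat X_{ab}\widehat X^{ab}$. The
coefficient is fixed by Eq.~(\ref{pq}), since the family~(\ref{family}) has
$\widehat X_{ab}\widehat X^{ab}=2x^2$. Altogether,
\be
\W^{(2)}=\frac{\ell p\,w^{\ell-1}}{n(n^2-1)}(\nabla\phi)^2
+w^{\ell-2}\Big\{\frac q2\left[X_{ab}X^{ab}-(X^a{}_a)^2\right]
+b_1{\cal E}^2+b_2{\cal E}Y+b_3Y^2\Big\}\;.
\label{W2}
\ee
The values of the constants $b_1$, $b_2$, $b_3$ will not be needed.

\section{Calculating $\eta/s$}
\label{calc}

\subsection{Contributions to $\eta$ and $s$}

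Following the effective-action method of \cite{BD} (see also
\cite{MPS09,Paulos}), we reduce the quadratic action to two derivatives. The
$b_1$ and $b_2$ terms are absorbed into the Einstein term by using the
variable
\be
\psi\;=\;\phi+\Phi\,w^{\ell-2}\,(b_1{\cal E}+b_2Y)\;.
\label{redef}
\ee
For an incoming zeroth-order solution, ${\cal E}=0$, while $Y$ is regular on
the future horizon and vanishes at the AdS boundary. So $\psi$ is incoming and
has the same boundary value as $\phi$.

The $q$ term is of second order up to a total derivative. Let
$H=r^n\Phi\,w^{\ell-2}$ and define
\be
J^a=\nabla_b\phi\,\nabla^a\nabla^b\phi-\nabla^a\phi\,\Box\phi
=\nabla_b\left[g^{ab}(\nabla\phi)^2-\nabla^a\phi\nabla^b\phi\right]\;.
\ee
The two-dimensional Ricci tensor is $-\frac12F''g_{ab}$, so that
\be
X_{ab}X^{ab}-(X^a{}_a)^2=\nabla\cdot J+4\nabla\rho\cdot J
+\left[\tfrac12F''+2(\nabla\rho)^2\right](\nabla\phi)^2-2Y^2\;.
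\ee
Multiplying by $H$ and integrating by parts, we obtain
${\cal Q}^{ab}\nabla_a\phi\nabla_b\phi$, where
\be
{\cal Q}^{ab}=\nabla^av^b-g^{ab}\left(\nabla\cdot v-\tfrac12HF''\right)
+2H\left[g^{ab}(\nabla\rho)^2-\nabla^a\rho\nabla^b\rho\right]
\ee
and $v_a=4H\nabla_a\rho-\nabla_aH$. The surface terms can be dropped. The
imaginary part of the retarded correlator is the conserved radial flux per
unit source squared, and a total derivative does not alter this flux.

The action is now
$-(32\pi G)^{-1}\int d^nx\,d^2x\sqrt{-g_{(2)}}\;Z^{ab}\nabla_a\psi\nabla_b\psi$,
with
\be
Z^{ab}=r^n\left[1-\frac{2\ell p\,\Phi\,w^{\ell-1}}{n(n^2-1)}\right]g^{ab}
-q\,{\cal Q}^{ab}-2b_3H\,\nabla^a\rho\nabla^b\rho\;.
\label{Z}
\ee
The mixed components $\nabla^ar\nabla_br$ vanish at the horizon, and
$\nabla_a\nabla_br=\frac12F'g_{ab}$. Therefore
$Z^a{}_b\to Z_h\,\delta^a_b$ there. In particular,
\begin{align}
-{\cal Q}^a{}_b\;&\to\;\tfrac12\left[F'(4H-H')-HF''\right]\delta^a_b
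\nonumber\\
&=\;\frac d2\left[\big(2+d(\ell-2)\big)\Phi-\Phi'\right]\delta^a_b\;.
\end{align}

For an action of this form, the radial momentum is independent of $r$ to first
order in the frequency. Evaluating it on the incoming solution at the horizon
gives $\eta=Z_h/16\pi G$ \cite{IL}. If $r_h$ is the corrected horizon radius,
\be
\eta=\frac{r_h^n}{16\pi G}\left\{1
+\frac d2\left[\big(2+d(\ell-2)\big)\Phi-\Phi'\right]q
-\frac{2\ell p\,\Phi}{n(n^2-1)}\right\}_{r=1}\;.
\label{eta}
\ee

Wald's entropy density \cite{Wald} is $r_h^n/8G$ times the derivative of
${\cal L}$ with respect to the sectional curvature of the $t$--$r$ plane. This
derivative is $2$ for the Einstein term. For $\W$, it is $4A\ell p/N$, by the
gradient found above. Thus
\be
s=\frac{r_h^n}{4G}\left\{1+\frac{\ell p\,\Phi}{n(n+1)}\right\}_{r=1}\;.
\label{entropy}
\ee
The radius $r_h$ cancels in the ratio, and the shift in $4\pi\eta/s$ is
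\be
\delta[\Phi\W]\;=\;\left\{\frac d2\left[\big(2+d(\ell-2)\big)\Phi-\Phi'\right]q
-\frac{\ell\,p\,\Phi}{n(n-1)}\right\}_{r=1}\;.
\label{master}
\ee

\subsection{Where the ghosts went}

For $\W=C^2$ one has $p=N$ and $q=4$, so that
\be
\delta[\Phi\,C^2]=-2d\left[(d-3)\Phi+\Phi'\right]_{r=1}\;,\qquad
\delta_2=-2d(d-3)\lambda_2\;.
\label{quad}
\ee
This is the standard answer \cite{KP,BLMSY}, and no ghost has entered its
derivation. The ghost of \cite{BM} originates in the ${\cal E}^2$ term of
Eq.~(\ref{W2}). It obeys an equation of the form
$(1+\epsilon\,{\cal D})\phi=0$, with $\epsilon$ a coupling and ${\cal D}$ a
differential operator, which has no non-zero solution as a power series in
$\epsilon$. The solutions that we kept are power series in the couplings.
Their ghost amplitude is therefore zero, just as \cite{BM} demands.

The disagreement arises at a later step. In \cite{BM}, the uniqueness of
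Einstein's theory is invoked to conclude that $\eta$ and $s$ are rescaled by a
common factor once the shear equation is of second order. But uniqueness
applies to a complete covariant action with two derivatives. Equation~(\ref{Z})
describes one polarization on one background, with a coefficient that is built
from the background curvature, and it need not come from such an action.
Indeed, for $d=4$, Eqs.~(\ref{eta}) and (\ref{entropy}) give the unequal
factors $1+4\lambda_2$ and $1+12\lambda_2$.

The same happens at six derivatives. For $D=4,5$ there is a single parity-even
cubic invariant, $\W_3=8\lambda_3\,\tr\widehat C^3$. It has
$(p,q)=(12,-12)\lambda_3$ and $(192,-24)\lambda_3$ respectively, and so
\be
\delta_3=-108\lambda_3\quad(d=3)\;,\qquad
\delta_3=-384\lambda_3\quad(d=4)\;.
\label{cubic}
\ee
Either sign is possible. A constraint on the sign has to come from the states
that generate the couplings.

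\subsection{Quartic invariants}

Let $S_k=\tr\widehat C^k$. For a bivector $\xi$, viewed as a $D\times D$
matrix, define the quartic forms
\be
\tau_1(\xi)=\tr\xi^4-\tfrac14(\tr\xi^2)^2\;,\qquad
\tau_2(\xi)=\tfrac14(\tr\xi^2)^2\;.
\ee
We use the same symbols for the associated symmetric multilinear forms. With
$e,f,g,h$ running over index pairs $\mu<\nu$, set
\be
T_j=3\,(\tau_1)_{efgh}\,(\tau_j)_{e'f'g'h'}\,
\widehat C^{ee'}\widehat C^{ff'}\widehat C^{gg'}\widehat C^{hh'}\;,\qquad j=1,2\;.
\label{Tdef}
\ee
Up to normalization, these are the familiar invariants $t_8t_8C^4$ and
$t_8(\tr C^2)^2$ \cite{dRSW}.

We need their values on a diagonal tensor, for which the signature is
immaterial. Think of an index pair as an edge of the complete graph on $D$
vertices. Then, in Euclidean signature,
\begin{align}
\tau_1&=\sum_e\xi_e^4+2\sum_{\rm adj}\xi_e^2\xi_f^2
-2\sum_{\rm dis}\xi_e^2\xi_f^2
+8\sum_{\rm cyc}\xi_{\mu\nu}\xi_{\nu\rho}\xi_{\rho\sigma}\xi_{\sigma\mu}\;,\\
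\tau_2&=\sum_e\xi_e^4+2\sum_{\rm adj}\xi_e^2\xi_f^2
+2\sum_{\rm dis}\xi_e^2\xi_f^2\;.
\end{align}
The sums run over unordered pairs of adjacent edges, unordered pairs of
disjoint edges, and four-cycles. Let $\Sigma_{\rm adj}$, $\Sigma_{\rm dis}$
and $\Sigma_{\rm cyc}$ be these sums with $\xi$ replaced by $K$. A monomial
$\prod\xi_e^{n_e}$ contributes $\frac18\prod n_e!\,K_e^{n_e}$ to $T_j$, times
its coefficients in $\tau_1$ and $\tau_j$. Hence
\be
T_1=3S_4+2\Sigma_{\rm adj}+2\Sigma_{\rm dis}+8\Sigma_{\rm cyc}\;,\qquad
T_2=3S_4+2\Sigma_{\rm adj}-2\Sigma_{\rm dis}\;.
\ee
Now treat $K$ as a symmetric $D\times D$ matrix with vanishing diagonal, and
introduce
\be
V=\sum_\mu\Big(\sum_\nu K_{\mu\nu}^2\Big)^2=2S_4+2\Sigma_{\rm adj}\;,\qquad
Q=\tr K^4=2S_4+4\Sigma_{\rm adj}+8\Sigma_{\rm cyc}\;.
\ee
Since $S_2^2=S_4+2\Sigma_{\rm adj}+2\Sigma_{\rm dis}$, we have
\be
T_1=S_2^2+4S_4-2V+Q\;,\qquad T_2=2V-S_2^2\;.
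\ee

On the family~(\ref{family}), with $v_1=A^2+nB^2$ and $v_2=2B^2+n-1$, the
pairs $(p,q)$ are
\begin{align}
S_2^2:&\quad\big(N^2/16,\;N/2\big)\;,\nonumber\\
S_4:&\quad\big(A^4+2nB^4+A,\;6B^2\big)\;,\nonumber\\
V:&\quad\big(2v_1^2+nv_2^2,\;2v_1+2v_2\big)\;,\nonumber\\
Q:&\quad\big(A^4+(A+n-1)^4+n-1,\;4(A^2+A+1)\big)\;.
\end{align}
The first three are immediate. For the last, the eigenvalues of $K$ at $x=0$
are $0$, $A+n-1$, $-A$ and, with multiplicity $n-1$, $-1$. The perturbation
connects the $-A$ eigenvector to one of the $-1$ eigenvectors, with matrix
element $x$.

For $\ell=4$ and $\Phi=1$, Eq.~(\ref{master}) reads
\be
\delta[\W_4]\;=\;d(d+1)\,q-\frac{4p}{(d-1)(d-2)}\;.
\label{quartic}
\ee
The resulting numbers are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
 & $d=3$ & $d=4$ & $d=5$ & $d=6$\\ \hline
$S_2^2$ & $(9,6)$ & $(324,36)$ & $(3600,120)$ & $(22500,300)$\\
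$S_4$ & $(9/4,3/2)$ & $(90,6)$ & $(2685/2,27/2)$ & $(10170,24)$\\
$V$ & $(9,6)$ & $(336,32)$ & $(4275,105)$ & $(29520,264)$\\
$Q$ & $(18,12)$ & $(708,52)$ & $(7860,172)$ & $(48420,444)$\\ \hline
$T_1$ & $(18,12)$ & $(720,48)$ & $(8280,136)$ & $(52560,312)$\\
$T_2$ & $(9,6)$ & $(348,28)$ & $(4950,90)$ & $(36540,228)$\\ \hline
$\delta[T_1]$ & $108$ & $480$ & $1320$ & $2592$\\
$\delta[T_2]$ & $54$ & $328$ & $1050$ & $2268$
\end{tabular}
\caption{The pairs $(p,q)$ and the shifts in $4\pi\eta/s$.}
\label{tab}
\end{table}

\section{A sum rule for $\eta/s$}
\label{sumrule}

\subsection{Forward scattering}
\label{forward}

Since $ML\gg1$, the couplings can be measured at leading order by scattering
in flat space.\footnote{For scalars, the passage from flat-space dispersive
bounds to AdS has been derived from the CFT in \cite{CMRS}. Here it is part of
our assumptions.} Let $\hs$, $\hat t$, $\hat u$ be the Mandelstam variables,
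and let ${\cal M}$ be a tree-level elastic amplitude for bosons with real
polarizations. We make the assumptions of \cite{Adams,BCR}: near $\hat t=0$,
the amplitude of the complete theory is unitary, crossing symmetric, analytic
off the real $\hs$ axis, and grows more slowly than $|\hs|^4$.

The $\hat t$-channel poles of the light fields have residues that are at most
quadratic in $\hs$, so they do not affect the coefficient $f_4$ of $\hs^4$.
Cauchy's theorem and the optical theorem,
${\rm Im}\,{\cal M}=\hs\,\sigma$, then give \cite[Eq.~(16)]{BCR}
\be
f_4\;=\;\frac2\pi\int_{M^2}^\infty\frac{d\hs}{\hs^4}\,\sigma(\hs)
\;=\;\kappa^2I\;,\qquad\kappa^2=8\pi G\;,
\label{disp}
\ee
with $I$ as in Eq.~(\ref{Idef}). At low energies, $f_4$ comes from the part of
the amplitude with eight powers of momentum. A diagram with a light exchange
belongs to this part only if its two cubic vertices have ten derivatives in
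total.

A canonically normalized graviton with momentum $k$ and polarization
$\sum\varepsilon\otimes\tilde\varepsilon$ has
$\widehat C=\kappa\sum\xi\otimes\tilde\xi$, where $\xi=k\wedge\varepsilon$ and
$\tilde\xi=k\wedge\tilde\varepsilon$. The contact amplitude is $4!/2\kappa^2$
times the multilinear form of $\W_4$. For $\W_4=\alpha T_1+\beta T_2$, it is
therefore
\be
{\cal M}=36\kappa^2\,\tau_1(\xi_1,\ldots,\xi_4)
\left[\alpha\,\tau_1+\beta\,\tau_2\right](\tilde\xi_1,\ldots,\tilde\xi_4)\;.
\label{amp}
\ee
In the forward limit, with transverse polarizations,
$-\frac12\tr\xi_1\xi_2=-\frac12\hs\,\varepsilon_1\cdot\varepsilon_2$ and
\be
\tau_1(\xi_1,\xi_2,\xi_1,\xi_2)
=\frac{\hs^2}{6}\,\varepsilon_1^2\,\varepsilon_2^2\;,\qquad
\tau_2(\xi_1,\xi_2,\xi_1,\xi_2)
=\frac{\hs^2}{6}\,(\varepsilon_1\cdot\varepsilon_2)^2\;.
\label{taufwd}
\ee
For gravitons whose polarizations are real, symmetric, traceless $n\times n$
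matrices $E_1$, $E_2$, the contributions to $f_4/\kappa^2$ are then
\begin{align}
T_1&\to\tr E_1^2\;\tr E_2^2\;,&
T_2&\to\tr(E_1^2E_2^2)\;,\nonumber\\
S_2^2&\to\tfrac12\big(\tr E_1E_2\big)^2\;,&
S_4&\to\tfrac14\,\tr(E_1E_2E_1E_2)\;,
\label{fwd}
\end{align}
where normalized states have $\tr E_i^2=1$. These agree with
\cite[Eq.~(19)]{BCR}.

\subsection{Three-dimensional theories}
\label{three}

For $D=4$, the most general parity-even quartic is
$\W_4=\alpha S_2^2+\tilde\alpha\,(C\widetilde C)^2$, with $\widetilde C$ the
dual tensor \cite{GK,BCR}. The pseudoscalar $C\widetilde C$ vanishes on the
family~(\ref{family}). So Eq.~(\ref{quartic}) and Table~\ref{tab} give
$\delta_4=54\alpha$.

Now scatter two gravitons with $E_1=E_2$. The configuration is symmetric under
reflection along a principal axis of $E_1$, and $\tilde\alpha$ again drops
out. The on-shell cubic vertices have two or six derivatives for graviton
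exchange, since $C^2$ is equivalent to a topological term, and four
derivatives for scalar exchange. No exchange diagram has a total of ten.
Equations~(\ref{disp}) and (\ref{fwd}) thus give $\alpha/2=I$, and
\be
\delta_4\;=\;108\,I\;\geq\;0\qquad(d=3)\;.
\label{sr3}
\ee
Supersymmetry has not been used.

\subsection{Sixteen supercharges}
\label{sixteen}

Next, let $D=5,6,7$ and suppose that the bulk has at least sixteen
supercharges. This is the case for ${\cal N}\geq2$ theories in $d=4$ and for
all superconformal theories in $d=5,6$. We first show that
\be
\W_4\;=\;\alpha T_1+\beta T_2\;,
\label{susyW}
\ee
and that Eq.~(\ref{amp}) holds for all of the bosons in the gravity multiplet.
Both structures are well known from the heterotic string \cite{dRSW}. We give
the argument in order to exclude further ones in these dimensions.

In the flat limit, the half-maximal gravity multiplet is the tensor product of
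the sixteen-state vector multiplet with a vector $\tilde\varepsilon$ of the
little group. The supercharges act only on the first factor, whose bosons are
labeled by a ten-dimensional polarization $\varepsilon$. When $\varepsilon$
points along one of the $10-D$ extra directions, the state is a graviphoton of
polarization $\tilde\varepsilon$.

A vector multiplet is the irreducible module of a Clifford algebra with eight
generators, so four of them form the irreducible module for 32 generators. The
sixteen total supercharges are linear combinations of these generators. They
are independent for $\hs\neq0$, and they anticommute because the total
momentum vanishes. They thus form a complete set of annihilation operators,
and the Ward identities have exactly one solution. This is the kinematic
factor of super-Yang--Mills theory, whose bosonic components are
$\tau_1(\xi_1,\ldots,\xi_4)$ \cite{GSW}. It follows that
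\be
{\cal M}\;=\;\tau_1(\xi_1,\ldots,\xi_4)\;{\cal B}(k_i,\tilde\varepsilon_i)\;,
\ee
where ${\cal B}$ has the gauge invariance and Bose symmetry of a four-photon
amplitude.

Consider the part of ${\cal M}$ with eight momenta. If the $\varepsilon_i$ are
assigned in pairs to two of the extra directions, $\tau_1$ is proportional to
$\hat t\hat u$, $\hs\hat u$ or $\hs\hat t$, depending on the pairing. So
$\hat t\hat u{\cal B}$, $\hs\hat u{\cal B}$ and $\hs\hat t{\cal B}$ are
four-graviphoton amplitudes. They have no poles at this order, because an
on-shell vertex of two vectors and a field of spin at most two has no more
than four derivatives. The first excludes a pole of ${\cal B}$ in $\hs$, and
the other two exclude poles in $\hat t$ and $\hat u$. Hence ${\cal B}$ is a
four-derivative contact amplitude of photons. For $D=5,6,7$, the only such
amplitudes are $\tau_1$ and $\tau_2$ \cite{Chowdhury}. This proves
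Eq.~(\ref{amp}) for the whole multiplet, for some $\alpha$ and $\beta$.

Supersymmetry forbids the six-derivative vertex of three gravitons
\cite{HM,CEMZ}, so the four-graviton amplitude at this order comes from $\W_4$
alone. The difference $\W_4-\alpha T_1-\beta T_2$ therefore has a vanishing
amplitude. For $5\leq D\leq7$, such a polynomial is zero, as we now show.

A graviton of polarization $\varepsilon\otimes\varepsilon$, with
$\varepsilon^2=0$, has $\widehat C\propto\xi\otimes\xi$. Here $\xi$ is fixed,
up to scale, by the complex null two-plane $\Pi$ spanned by $k$ and
$\varepsilon$. The space of Weyl tensors is irreducible, so tensors of this
type span it. Take a non-forward process. The momenta span three dimensions,
and four null polarizations orthogonal to them can be chosen to span the other
$D-3\leq4$. The summation map $\Pi_1\oplus\cdots\oplus\Pi_4\to\mathbb C^D$ is
then onto, so its kernel varies continuously with the planes. Every nearby
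quadruple of null planes thus contains four non-zero null momenta that sum to
zero. Consequently, the multilinear form vanishes on an open set of
quadruples. These form a connected complex manifold, so it vanishes on all of
them and hence identically. Equation~(\ref{susyW}) follows.

We can now apply the dispersion relation to two graviphotons whose
polarizations make an angle $\theta$. By Eqs.~(\ref{amp}) and (\ref{taufwd}),
$f_4=\kappa^2(\alpha+\beta\cos^2\theta)$. The choices $\theta=\pi/2$ and
$\theta=0$ give
\be
\alpha=I_\perp\;,\qquad\alpha+\beta=I_\parallel\;.
\ee
(For related dispersive analyses with maximal and half-maximal supersymmetry,
see \cite{GPV,BKR}.) Therefore
$\delta_4=\big(\delta[T_1]-\delta[T_2]\big)I_\perp+\delta[T_2]\,I_\parallel$.
Table~\ref{tab} shows that $0<\delta[T_2]<\delta[T_1]$ in every case, so both
weights are positive:
\be
\delta_4\;=\;\begin{cases}
152\,I_\perp+328\,I_\parallel\;, & d=4\;,\\
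270\,I_\perp+1050\,I_\parallel\;, & d=5\;,\\
324\,I_\perp+2268\,I_\parallel\;, & d=6\;.
\end{cases}
\label{sr456}
\ee

\subsection{Light scalars}
\label{scalars}

A light scalar can contribute at order $g_\chi^2\sim(ML)^{-4}$, which is
larger than $\delta_4$. Its sign must therefore be determined as well. Horizon
formulas like Eq.~(\ref{quad}) are known for scalar-dependent couplings
\cite{Cai,CGS,BCE}, but the sign depends on the scalar profile. For $d>3$, a
positive and decreasing $\Phi$ makes the two terms of Eq.~(\ref{quad})
compete.

Each scalar can be treated separately. Let $\nu=\Delta/d>0$ and
${\cal J}=Ng_\chi^2$. In terms of $w\in(0,1]$, the equation for
$\Phi=g_\chi\chi$ is
\be
{\cal D}_\nu\Phi=\frac{{\cal J}}{d^2}\,w^2\;,\qquad
{\cal D}_\nu=\nu(\nu-1)-w^2\,\partial_w(1-w)\partial_w\;.
\label{scalareq}
\ee
At the horizon, this reads
$d\,\partial_r\Phi=d^2\nu(\nu-1)\Phi-{\cal J}$. The homogeneous solution with
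no boundary source is
\be
u(w)=\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}\,w^\nu\,{}_2F_1(\nu,\nu;2\nu;w)\;.
\ee
It is positive, and $(1-w)\,\partial_wu\to1$ as $w\to1$. Since $u$ is singular
at the horizon, Eq.~(\ref{scalareq}) has a unique regular solution with no
boundary source.

Let $y(w)$ be regular at $w=1$, and suppose that its Wronskian with $u$
vanishes at $w=0$. Two integrations by parts give
\be
\int_0^1\frac{dw}{w^2}\,u\,{\cal D}_\nu y\;=\;y(1)\;.
\label{green}
\ee
This applies to $y=\Phi$, which is a multiple of $u$ plus
${\cal O}(w^2\ln w)$ near the boundary. So the horizon value of $\Phi$ is
${\cal J}U/d^2$, where $U=\int_0^1u\,dw>0$. Equation~(\ref{quad}) becomes
\be
\delta_\chi=2{\cal J}\left[1-\Big(\nu^2-\nu+1-\frac3d\Big)U\right]\;.
\ee

It remains to bound $U$ from above. For $\nu\geq1$, take $y=w$, for which
${\cal D}_\nu y=\nu(\nu-1)w+w^2$. For $\nu<1$, take $y=w^\nu$, for which
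${\cal D}_\nu y=\nu^2w^{\nu+1}$. The Wronskians are ${\cal O}(w^\nu)$ and
${\cal O}(w^{2\nu})$, so Eq.~(\ref{green}) applies and yields
\begin{align}
\nu\geq1:&\qquad1=\int_0^1u\left[\frac{\nu(\nu-1)}{w}+1\right]dw
\;\geq\;(\nu^2-\nu+1)\,U\;,\\
\nu<1:&\qquad1=\nu^2\int_0^1u\,w^{\nu-1}\,dw\;>\;\nu^2\,U\;.
\end{align}
Together, these give
\be
\delta_\chi\;\geq\;\frac{2{\cal J}U}{d}\,\big[\min(\Delta,d)-d+3\big]\;,
\ee
and the inequality is strict when $\Delta<d$ and $g_\chi\neq0$. Hence every
scalar with $g_\chi\neq0$ and $\Delta\geq d-3$ strictly increases $\eta/s$.
For $d=3$ and $d=4$, this covers the entire range $\Delta\geq(d-2)/2$ that CFT
unitarity allows. For $d=5,6$, it covers all $\Delta\geq d/2$.

\subsection{The bound}

We now collect the terms in Eq.~(\ref{split}). For $d=3,4$, the coupling
$\lambda_3$ is proportional to the parameter $t_4$ in the three-point function
of the stress tensor \cite{HM,MPS10,BCRu}, and $t_4$ vanishes in a
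superconformal theory \cite{HM,KuPa,BKS}.

For $d=3$, also $\delta_2=0$. Equation~(\ref{sr3}) then gives
Eq.~(\ref{main3}). Thus $\eta/s\geq1/4\pi$ for every theory in our class with
$t_4=0$, whether or not it is supersymmetric.

For $d=4$, one has $\delta_2=-8\lambda_2=(a-c)/c$ \cite{BMS}. The higher
powers of $C$ do not change $a$ or $c$, since they vanish through second order
around AdS. With ${\cal N}\geq2$, Eq.~(\ref{sr456}) gives Eq.~(\ref{main4}).
Thus $\eta/s\geq1/4\pi$ whenever $a\geq c$.

For superconformal theories in $d=5,6$ whose scalars have $\Delta\geq d-3$, we
conclude that a violation can come only from $\lambda_2$ or $\W_3$.

These are statements at leading order, so let us list what has been omitted
from Eqs.~(\ref{main3}) and (\ref{main4}). By the power counting of
Section~\ref{models}, an omitted term is of one of three kinds. It can be a
retained term times a further small coupling. It can be of order $(ML)^{-8}$.
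Or it can be a cross term between $g_\chi$ and a vertex such as $\chi C^3$,
whose size is
\be
|g_\chi|\,(ML)^{-4}\;\leq\;\frac{1}{2ML}\left[g_\chi^2+(ML)^{-6}\right]\;.
\ee
For $d=3$, and for $d=4$ with $a\geq c$, the retained terms are all
non-negative and cannot cancel. If the $I$'s have their natural size
$(ML)^{-6}$, the omitted terms are therefore relatively small, and the bound
holds strictly for sufficiently large $ML$.

\section{Why gravitons are not enough}
\label{limits}

One might hope to repeat the argument of Section~\ref{three} for $d=4$, using
gravitons only. This fails in two separate ways.

First, consider the supersymmetric family~(\ref{susyW}). In $D=5$, the
complete set of elastic forward graviton bounds is $\alpha+\beta/6>0$ and
$\alpha+\beta/2>0$ \cite[Eq.~(42)]{BCR}. These allow $\beta=-3\alpha/2$ with
$\alpha>0$, for which
\be
\delta_4=480\alpha+328\beta=-12\alpha<0\;.
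\ee
It is the graviphoton condition $\alpha+\beta\geq0$ that excludes this point.

Second, without extended supersymmetry, there is a coupling that forward
graviton scattering does not detect at all. Define
\be
T_3\;=\;T_1-4T_2+4S_2^2-8S_4\;.
\ee
By Eq.~(\ref{fwd}), its contribution to $f_4/\kappa^2$ is
\be
\tr E_1^2\;\tr E_2^2+2\big(\tr E_1E_2\big)^2-4\,\tr(E_1^2E_2^2)
-2\,\tr(E_1E_2E_1E_2)\;.
\ee
A traceless $3\times3$ matrix obeys $\tr E^4=\frac12(\tr E^2)^2$. Setting
$E=z_1E_1+z_2E_2$ and extracting the coefficient of $z_1^2z_2^2$ shows that
this expression vanishes. The forward contact amplitude is symmetric and
bilinear in the polarizations of particles 1 and 3, and likewise for 2 and 4.
So the forward amplitudes that change the polarizations vanish too. On the
other hand, Eq.~(\ref{quartic}) gives $\delta[S_2^2]=504$ and
$\delta[S_4]=60$, whence
\be
\delta[T_3]\;=\;480-4\cdot328+4\cdot504-8\cdot60\;=\;704\;.
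\ee
Adding a multiple of $T_3$ to $\W_4$ thus moves $\eta/s$ in either direction
while leaving every forward graviton amplitude unchanged. This does not
produce a consistent theory with $a=c$ that violates the KSS bound. It shows
that a proof for general four-dimensional theories would need more input than
these amplitudes provide.

\section{Concluding discussion}
\label{conc}

We have shown that unitarity constrains $\eta/s$ through the positivity of the
cross sections for producing heavy bulk states. The absence of ghosts from the
effective theory has no such consequence. In AdS$_4$, and with sixteen
supercharges in AdS$_5$, AdS$_6$ and AdS$_7$, the eight-derivative correction
is a positively weighted integral of these cross sections. Light scalars with
$\Delta\geq d-3$ push the ratio in the same direction. The positive sign in
the conformal string examples is therefore common to every completion of this
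type that obeys the dispersion relation. For ${\cal N}=2$ theories, the
mechanism of \cite{KP}, namely $c>a$, is the only way to violate the bound at
this order.

The result is perturbative, and it concerns neutral conformal plasmas with a
classical bulk. It does not address bulk loops, chemical potentials, or the
mass deformations of \cite{Buchel26}. Four-dimensional theories with
${\cal N}\leq1$ and $a=c$ also remain open. For these, one would have to bound
the coefficient of $T_3$ relative to the other quartic couplings, perhaps by
means of sum rules at non-zero momentum transfer \cite{CHLPS}.

\appendix

\section{Previous calculations}

Special cases of Eq.~(\ref{master}) have been obtained by other methods, and
they provide checks on its separate terms.

For $d=4$ and $\W=2^\ell S_\ell$ with $\ell=2,3,4$, the pairs $(p,q)$ are
$(72,4)$, $(192,-24)$ and $(1440,96)$. Equations~(\ref{eta}) and
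(\ref{entropy}) give the relative shifts
\be
\left(\frac{\delta\eta}{\eta},\frac{\delta s}{s}\right)
=(4,\,12)\;,\qquad(-336,\,48)\;,\qquad(1440,\,480)
\ee
at fixed $r_h$. These agree with Eqs.~(15), (20) and (24) of
\cite{Pal}.\footnote{For $\ell=5$, which plays no role here, we reproduce the
entropy shift $3200$ of \cite{Pal}. For the viscosity we find $-12160$, rather
than the value $-7040/9$ quoted there.}

The type IIB correction is $\W_4=\gamma T_1/4$, with
$\gamma=\zeta(3)/(8\lambda^{3/2})$ and $\lambda$ the 't~Hooft coupling.
Table~\ref{tab} gives $\delta_4=120\gamma$, as in \cite{Buchel08,BMPS}. If
this term is multiplied by a radial function $\Phi$, Eq.~(\ref{master}) gives
$\gamma(120\Phi-24\Phi')$. This matches \cite[Eq.~(3.8)]{Buchel26} to linear
order in the scalars. For $d=3$, the same invariant gives $27\gamma/L^6$. With
$L=1/2$, as is appropriate to a unit seven-sphere, this is the value
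$1728\gamma$ of \cite{GG}.

Finally, let us check the sum rule itself. With $z=\alpha'\hs/4$, the
Virasoro--Shapiro amplitude near $\hat t=0$ contains the term
\be
-8\pi G\,\hs^2\,\frac{\alpha'}{4}
\left[\frac{\Gamma'(1+z)}{\Gamma(1+z)}+\frac{\Gamma'(1-z)}{\Gamma(1-z)}
-2\Gamma'(1)\right]\;,
\ee
which carries all of its massive poles. For any polarizations, then,
\be
\sigma(\hs)=8\pi^2G\,\hs\sum_{j\geq1}\delta\big(\hs-4j/\alpha'\big)\;.
\ee
Using $L^2/\alpha'=\sqrt\lambda$, we find
$I_\perp=I_\parallel=\zeta(3)/(32\lambda^{3/2})$, and Eq.~(\ref{main4})
becomes
\be
4\pi\frac\eta s\;=\;1+\frac{15}{\lambda^{3/2}}\sum_{j\geq1}\frac1{j^3}\;.
\ee
This is the known result for ${\cal N}=4$ Yang--Mills theory, with one
positive term for each mass level of the string.

\end{document}
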